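\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\wL}{\widetilde\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{state}[thm]{Statement}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Green's function estimates]{A short proof of quantitative Green's function estimates for lattice quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

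\begin{abstract}
We give a short, self-contained proof of the Green's function estimates of Cao, Shi and Zhang for Schr\"odinger operators on $\Z^d$ with a large cosine potential and a sub-exponentially non-resonant frequency. The induction on resonant blocks is replaced by an induction on one $2\times2$ matrix, in which neither the phase nor the domain appears. This leads to a single pointwise inequality. The Green's function estimates, arithmetic Anderson localization and the finite volume $(\frac12-)$-H\"older continuity of the integrated density of states (IDS) each follow directly from it.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the quasi-periodic (QP) operators
\begin{equation}\label{model}
H(\theta)=\varepsilon\Delta+\cos2\pi(\theta+n\cdot\omega)\,\delta_{n,n'}\quad\text{on }\ell^2(\Z^d),
\end{equation}
where $\Delta(n,n')=\delta_{\|n-n'\|_1,1}$, the phase $\theta$ lies in $\T=\R/\Z$, the frequency $\omega$ lies in $[0,1]^d$, and $\varepsilon>0$ is small. The case $d=1$ is the almost Mathieu operator.

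In one dimension, Anderson localization (pure point spectrum with exponentially decaying eigenfunctions) for cosine-type potentials is due to Sinai \cite{Sin87} and to Fr\"ohlich--Spencer--Wittwer \cite{FSW90}, who used the multi-scale analysis (MSA) of \cite{FS83}. Jitomirskaya \cite{Jit99} found a non-perturbative proof for the almost Mathieu operator, with arithmetic conditions on both $\omega$ and $\theta$. Another route goes through Aubry duality and the reducibility of cocycles \cite{JK16,AYZ17}. Along it, Ge--You \cite{GY20} obtained arithmetic localization for \eqref{model} for every $d$ and Diophantine $\omega$. Recently Wang--You--Zhou \cite{WYZ26} gave a brief proof of localization at almost every phase for trigonometric polynomial potentials. It takes as inputs Eliasson's pure point theorem, a reducibility theorem, and the absolute continuity of the IDS. Reducibility also gives H\"older continuity of the IDS \cite{Amo09,AJ10,GYZ22}.

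These reducibility results concern the infinite volume. Finite volume information was obtained for $d=1$ by Bourgain \cite{Bou00}, who controlled the Green's function at each scale by a quadratic polynomial in the phase. Cao--Shi--Zhang \cite{CSZ22} extended his method to $\Z^d$. They also proved exponential off-diagonal decay and showed that the two roots can be taken symmetric, which gives arithmetic localization.

\subsection{The problem}
The proof in \cite{CSZ22} is a long induction. At every scale it
\begin{itemize}
\item builds symmetric blocks, all translates of one another, that respect the blocks of all earlier scales;
\item compares Schur complements of size up to $2^s$ with those of the previous scale, and locates the zeros of their determinants, separately for single and double resonances;
\item iterates the resolvent identity to recover the Green's function estimates, which are needed at the next scale.
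\end{itemize}
The extensions to long-range hopping \cite{SW24,WW25} follow the same scheme. The extension to analytic potentials \cite{CSZ26} replaces the case distinction by a pigeonhole argument, but keeps the induction on blocks and Schur complements. Our aim is to prove the theorems of \cite{CSZ22} without these three steps.

\subsection{Main results}
Fix $0<\tau<1$ and $\gamma>0$. The frequency will always belong to
\begin{equation}\label{freq}
\mathcal R_{\tau,\gamma}=\{\omega\in[0,1]^d:\ \|n\cdot\omega\|\ge\gamma e^{-\|n\|^\tau}\text{ for all }n\in\Z^d\setminus\{0\}\}.
\end{equation}
Here $\|n\|$ is the supremum norm of a vector, and $\|z\|=\min_{j\in\Z}|z-j|$ for $z\in\C$.

\subsubsection{Quantitative Green's function estimates}
Write $T=H(\theta)-E$, and let $T_\Lambda$ be its restriction to $\Lambda\subset\Z^d$. We use the scales of \cite{CSZ22}. Fix $c=c(\tau)>1$ with $c^{20}<1/\tau$, and put
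\[
\delta_0=\varepsilon^{\frac1{10}},\qquad
\log\frac{\gamma}{\delta_{s+1}}=\Big(\log\frac{\gamma}{\delta_s}\Big)^{c^5},\qquad
N_{s+1}=\Big\lfloor\Big(\log\frac{\gamma}{\delta_s}\Big)^{\frac1{c^5\tau}}\Big\rfloor .
\]

\begin{thm}\label{green}
Let $\omega\in\mathcal R_{\tau,\gamma}$, $0<\varepsilon\le\varepsilon_0(d,\tau,\gamma)$ and $E\in[-2,2]$. There are numbers $\theta_s=\theta_s(E)\in\C$, $s\ge0$, for which the following holds for all $\theta\in\T$ and $s\ge1$.
\begin{itemize}
\item[(i)] Let $\Lambda$ be $s$-good. (This notion, the centers $P_s$ and the blocks $\wO_k^s$ are defined in \S\ref{goodsets}.) Then $T_\Lambda$ is invertible, and
\begin{gather}
\|T_\Lambda^{-1}\|<\delta_{s-1}^{-3}\sup_{k\in P_s:\ \wO_k^s\subset\Lambda}\|\theta+k\cdot\omega-\theta_s\|^{-1}\|\theta+k\cdot\omega+\theta_s\|^{-1}<\delta_s^{-3},\label{norm}\\
|T_\Lambda^{-1}(x,y)|<e^{-\frac14|\log\varepsilon|\,\|x-y\|_1}\quad\text{for }\|x-y\|>N_s^{c^3}.\label{decay}
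\end{gather}
An empty supremum is read as $1$.
\item[(ii)] Every finite $\Lambda\subset\Z^d$ is contained in a set $\wL\subset\{x\in\Z^d:\dist(x,\Lambda)\le50N_s^{c^2}\}$ with the following property. If
\begin{equation}\label{nonres}
\min_{\sigma=\pm1}\|\theta+k\cdot\omega+\sigma\theta_s\|\ge\delta_s\quad\text{for all }k\in\tfrac12\Z^d\text{ with }\dist(k,\wL)\le\tfrac12,
\end{equation}
then $\wL$ is $s$-good, $\|T_{\wL}^{-1}\|\le\delta_{s-1}^{-3}\delta_s^{-2}\le\delta_s^{-3}$, and \eqref{decay} holds for $\wL$.
\end{itemize}
\end{thm}

\subsubsection{Arithmetic Anderson localization and H\"older continuity of the IDS}
The two applications hold with the same $\varepsilon_0$.

\begin{thm}\label{AL}
Let $\omega\in\mathcal R_{\tau,\gamma}$, $0<\varepsilon\le\varepsilon_0$ and $0<\tau_1\le\tau$. Suppose that $\|2\theta+n\cdot\omega\|\le e^{-\|n\|^{\tau_1}}$ for only finitely many $n\in\Z^d$. Then $H(\theta)$ has pure point spectrum, and every eigenfunction $u$ satisfies $|u(x)|\le C_ue^{-\frac13|\log\varepsilon|\,\|x\|_1}$.
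\end{thm}

Let $\Lambda_N=[-N,N]^d\cap\Z^d$. Let $\mathcal N_{\Lambda_N}(E;\theta)$ be the number of eigenvalues of $H_{\Lambda_N}(\theta)$ in $(-\infty,E]$, counted with multiplicity and divided by $\#\Lambda_N$. Its limit as $N\to\infty$ is the IDS.

\begin{thm}\label{IDS}
Let $\omega\in\mathcal R_{\tau,\gamma}$, $0<\varepsilon\le\varepsilon_0$, $0<\mu<\frac12$ and $0<\eta<\eta_0(d,\tau,\gamma,\mu)$. For all $N\ge N_*(d,\tau,\gamma,\mu,\eta)$,
\[
\sup_{\theta\in\T,\,E\in\R}\big(\mathcal N_{\Lambda_N}(E+\eta;\theta)-\mathcal N_{\Lambda_N}(E-\eta;\theta)\big)\le\eta^{\frac12-\mu}.
\]
Hence the IDS is H\"older continuous with every exponent below $\frac12$.
\end{thm}

Three remarks compare these statements with Theorems 1.1--1.3 of \cite{CSZ22}.
\begin{itemize}
\item[(1)] The hypotheses, scales and bounds in Theorem \ref{green} are those of \cite{CSZ22}. There, as here, the numbers $\theta_s$, the centers and the blocks are produced by the proof. We construct our own, with plain cubes as blocks, and define good sets from them by the same rule. We do not claim that the two constructions give the same objects. The estimates in (ii) do not involve the centers or the blocks.
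\item[(2)] The proof gives a little more. See \eqref{sharpnorm} and \eqref{sharpdecay}, and the decay rate in Theorem \ref{AL}.
\item[(3)] The only results quoted without proof are Schnol's theorem (in \S4) and the equidistribution of an irrational rotation (in \S5). Theorem \ref{green} uses neither.
\end{itemize}

\subsection{Notations and structure of the paper}
\begin{itemize}
\item $C$ and the constants implied by $\lesssim$ and $\sim$ depend only on $d,\tau,\gamma$. We write $\e(t)=e^{2\pi it}$.
\item Distances in $\R^d$ refer to the supremum norm. For $k\in\frac12\Z^d$, let $\Lambda_L(k)=\{n\in\Z^d:\|n-k\|\le L\}$.
\item For $f:\Z^d\to\C$ and $h\ge0$, let $|f|_h=\sum_n|f(n)|e^{h\|n\|_1}$. Such sequences are multiplied by convolution. We write $\one_l$ for the unit mass at $l$, identify a number $z$ with $z\one_0$, and identify $\Delta$ with $\sum_{\|l\|_1=1}\one_l$.
\item For a $2\times2$ matrix $F$ of sequences, let $|F|_h=\max_i\sum_j|F_{ij}|_h$. The matrices with $|F|_h<\infty$ form a Banach algebra $\mathcal W_h$. For a constant matrix we omit $h$. The map $F\mapsto F^\omega$, where $F^\omega(n)=\e(n\cdot\omega)F(n)$, is an isometric automorphism of $\mathcal W_h$ that fixes constants.
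\item $f_{>K}$ is the restriction of $f$ to $\{\|n\|>K\}$. For $h'\le h$,
\begin{equation}\label{tail}
|f_{>K}|_{h'}\le e^{-(h-h')K}|f|_h .
\end{equation}
\end{itemize}
Section 2 explains the method and its sources. Theorems \ref{green}, \ref{AL} and \ref{IDS} are proved in Sections 3, 4 and 5. The appendix contains one application of the contraction principle.

\section{Key ideas of the proof}
Let $w$ denote multiplication by $w(n)=\e(\theta+n\cdot\omega)$. Since $2\cos2\pi(\theta+n\cdot\omega)=w(n)+w(n)^{-1}$, every $u:\Z^d\to\C$ satisfies
\begin{equation}\label{linear}
(w-\mathcal A)\begin{pmatrix}u\\ w^{-1}u\end{pmatrix}=\begin{pmatrix}2Tu\\0\end{pmatrix},
\qquad\text{where }\mathcal A=\begin{pmatrix}2E-2\varepsilon\Delta&-1\\1&0\end{pmatrix}.
\end{equation}
This is Aubry duality: the Fourier transform of $\mathcal A$ is the dual transfer matrix. A matrix $B\in\mathcal W_h$, acting by convolution, satisfies $wB=B^\omega w$. Therefore
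\begin{equation}\label{intertwine}
\mathcal AB=B^\omega(A+F)\quad\Longrightarrow\quad(w-\mathcal A)B=B^\omega(w-A-F).
\end{equation}
If $A$ is constant, $w-A$ does not couple different sites. If also $F$ is negligible, then inverting $T$ near a point amounts to inverting the $2\times2$ matrices $w(n)-A$. The proof develops this observation.
\begin{itemize}
\item The only analytic induction constructs $B$, $A$ and $F$. It takes one step per scale, and it involves no subset of $\Z^d$ and no phase.
\item The quadratic polynomial that describes the resonances is the characteristic polynomial of $A$. The symmetry of its zeros, and the half-integer centers, come from $\det\mathcal A=1$.
\item We apply the conjugacy to an arbitrary function $u$, not only to a solution. This gives a pointwise inequality (Lemma \ref{point}) in which every site may use its own scale. Taking a maximum in it replaces the iteration of the resolvent identity. Since the Green's function estimates are never fed back into the induction, the blocks can be cubes.
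\end{itemize}

The induction is a form of the known KAM scheme for almost reducibility. Removing a resonance by a rotation goes back to Moser--P\"oschel \cite{MP84} and Eliasson \cite{Eli92}. Almost reducibility in a fixed strip is due to Chavaudret \cite{Cha13}; see \cite{CM12} for reducibility under conditions like \eqref{freq}. Eliminating all non-resonant terms at once is an idea of Hou--You \cite{HY12}; see also \cite{CCYZ19}. Shrinking the corner of a triangular matrix by a diagonal conjugation is also standard, cf.\ \cite{AJ10}. Together these make the step short enough to prove in full.

The closest precedent we know for Lemma \ref{point} is \cite[Proposition 2.1]{WYZ26}, where an exact conjugacy is applied to an exact eigenfunction. The definition of good sets and the use of the symmetry in \S4 come from \cite{CSZ22}. The dimension count in \S5 is a shortened form of the one in \cite{Bou00,CSZ22}. What we add is the passage from almost reducibility to the finite volume estimates.

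\section{Quantitative Green's function estimates}
Fix $E\in[-2,2]$. Put $N_0=0$, $\kappa_0=1$, and
\[
m=\tfrac13|\log\varepsilon|,\qquad h_s=\tfrac14(6+2^{-s})m,\qquad r_s=32dN_s,\qquad
\kappa_s=\tfrac\gamma3e^{-N_s^{c\tau}}\ \ (s\ge1).
\]
Thus $\frac32m<h_s<2m$. For $s\ge1$ the definitions give
\begin{equation}\label{scales}
|\log\delta_{s-1}|\sim N_s^{c^5\tau},\qquad|\log\delta_s|\sim N_s^{c^{10}\tau},\qquad N_{s+1}\sim N_s^{c^5}.
\end{equation}
Moreover $N_1\to\infty$ as $\varepsilon\to0$, and $\log N_s\gtrsim c^{5s}\log N_1$. So for fixed $a<b$, the inequality $C2^sN_s^a\le N_s^b$ holds for all $s\ge1$ once $\varepsilon_0$ is small. We use this, together with \eqref{scales}, $c^{20}\tau<1$ and $m\ge1$, for finitely many pairs $a,b$ without further comment. For instance, with \eqref{freq} it gives
\begin{equation}\label{sep}
2\delta_{s-1}<e^{-N_s^{c^3\tau}},\qquad 2\delta_{s-1}<\|n\cdot\omega\|\quad\text{for }0<\|n\|\le N_s^{c^3}.
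\end{equation}

\begin{state}[$\mathcal P_s$]
There are a constant matrix $A_s$ and $B_s,F_s\in\mathcal W_{h_s}$, with $B_s$ invertible in $\mathcal W_{h_s}$, such that, with $b_s=\max_\pm|B_s^{\pm1}|_{h_s}\ge1$,
\begin{itemize}
\item[(a)] $\mathcal AB_s=B_s^\omega(A_s+F_s)$ and $|A_s^{\pm1}|\le6-2^{-s}$;
\item[(b)] $|B_s^{\pm1}|_0\le\kappa_s^{-3}$ and $b_s\le e^{3dmN_s}$;
\item[(c)] $b_s^2|F_s|_{h_s}\le\delta_s^4$.
\end{itemize}
\end{state}

\begin{thm}\label{induction}
If $\varepsilon\le\varepsilon_0(d,\tau,\gamma)$, then $\mathcal P_s$ holds for every $s\ge0$.
\end{thm}

\subsection{The initial step}
Take $B_0=I$, $A_0=\left(\begin{smallmatrix}2E&-1\\1&0\end{smallmatrix}\right)$ and $F_0=\mathcal A-A_0$. Then $|A_0^{\pm1}|\le5$ and $|F_0|_{h_0}=4d\varepsilon^{5/12}\le\delta_0^4$. This proves $\mathcal P_0$.

\subsection{Proof of Theorem \ref{induction}: from $\mathcal P_{s-1}$ to $\mathcal P_s$}
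Write $N=N_s$, $\kappa=\kappa_s$ and $h=h_{s-1}$. By (c), $|F_{s-1}|_h\le\delta_{s-1}^4\le\kappa^4$. The eigenvalues $\lambda_1,\lambda_2$ of $A_{s-1}$ satisfy $|\lambda_i^{\pm1}|\le6-2^{1-s}$. Let $D=\diag(\lambda_1,\lambda_2)$. We conjugate three times.

\medskip\noindent\textbf{Step 1: Rescaling.}
Choose a unitary $O$ such that $O^{-1}A_{s-1}O$ is upper triangular with diagonal $D$, and let $W=O\diag(1,\kappa^2)$. Then $|W|\le\sqrt2$ and $|W^{-1}|\le\sqrt2\kappa^{-2}$. The rescaling multiplies the corner entry by $\kappa^2$, so
\[
W^{-1}(A_{s-1}+F_{s-1})W=D+F,\qquad|F|_h\le C\kappa^2\le\kappa/16 .
\]

\noindent\textbf{Step 2: Elimination.}
Call $(i,j,n)$ \emph{resonant} if $|\lambda_i-\e(n\cdot\omega)\lambda_j|<\kappa$. Lemma \ref{elim} gives $Y,G\in\mathcal W_h$ with
\[
(D+F)(I+Y)=(I+Y)^\omega(D+G),\qquad|Y|_h\le\tfrac18,\qquad|G|_h\le\tfrac\kappa8,
\]
where $G_{ij}(n)=0$ unless $(i,j,n)$ is resonant.

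Suppose that $(i,j,n)$ and $(i,j,n')$ are both resonant. Since $|\lambda_j|\ge\frac16$,
\[
4\|(n-n')\cdot\omega\|\le|\e(n\cdot\omega)-\e(n'\cdot\omega)|<12\kappa=4\gamma e^{-N^{c\tau}}.
\]
By \eqref{freq} this forces
\begin{equation}\label{gap}
n=n'\quad\text{or}\quad\|n-n'\|>N^c .
\end{equation}
Note also that $(i,i,0)$ is resonant, and that $(2,1,n)$ is resonant if and only if $(1,2,-n)$ is.

\medskip\noindent\textbf{Step 3: Rotation.}
If some $(2,1,l)$ with $\|l\|\le N$ is resonant, take this $l$ and put $K=N^c$. Otherwise put $l=0$ and $K=N$. In both cases
\begin{equation}\label{K}
K\ge N,\qquad\|l\|_1\le dN,\qquad\|l\|_1\le dN^{1-c}K .
\end{equation}
Let $J=\diag(\one_0,\one_l)$, so that $|J^{\pm1}|_0=1$ and $|J^{\pm1}|_h\le e^{2m\|l\|_1}$. Then
\[
(J^\omega)^{-1}(D+G)J=D'+G',\qquad D'=\diag(\lambda_1,\e(-l\cdot\omega)\lambda_2),\qquad G'=(J^\omega)^{-1}GJ .
\]
Passing from $G$ to $G'$ shifts the support of the entry $(2,1)$ by $-l$ and that of the entry $(1,2)$ by $l$. The supports of the diagonal entries do not move. By \eqref{gap} and the choice of $l$, we have $G'(n)=0$ for $0<\|n\|\le K$. Define
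\[
B_s=B_{s-1}W(I+Y)J,\qquad A_s=D'+G'(0),\qquad F_s=G'_{>K}.
\]

\noindent\textbf{Verification of $\mathcal P_s$.}
The identity in (a) follows by composing the three conjugacies with $B_{s-1}$. Since $|G'(0)|\le\kappa/8$, a Neumann series gives $|A_s^{\pm1}|\le6-2^{1-s}+5\kappa\le6-2^{-s}$.

Next, $W(I+Y)$ and its inverse have norm at most $2\kappa^{-2}$ in $\mathcal W_h$. Hence $|B_s^{\pm1}|_0\le2\kappa^{-2}\kappa_{s-1}^{-3}\le\kappa^{-3}$, and
\[
b_s\le2\kappa^{-2}e^{3dmN_{s-1}}e^{2m\|l\|_1}\le e^{m(N^{1/c}+2\|l\|_1)}\le e^{3dmN}.
\]
This is (b). Finally, $|G'|_h\le e^{4m\|l\|_1}$ and $h-h_s=2^{-s-2}m$. By \eqref{tail} and \eqref{K},
\[
b_s^2|F_s|_{h_s}\le\exp\big(m(2N^{1/c}+8\|l\|_1-2^{-s-2}K)\big)\le\exp(-2^{-s-3}mN)\le\delta_s^4 .
\]
This is (c), and Theorem \ref{induction} is proved.\qed

\subsection{The symmetric zeros}
Choose $\theta_0\in\C$ with $\cos2\pi\theta_0=E$, and let $p_0=0$. Once $\theta_s$ is defined, we write
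\[
\xi_s(k)=\|\theta+k\cdot\omega-\theta_s\|\cdot\|\theta+k\cdot\omega+\theta_s\|,\qquad k\in\tfrac12\Z^d .
\]
Since $|\sin\pi z|\ge2\|z\|$ for all $z\in\C$,
\begin{equation}\label{cos}
|\cos2\pi(\theta+k\cdot\omega)-\cos2\pi\theta_s|\ge8\xi_s(k).
\end{equation}

\begin{lem}\label{zeros}
For $s\ge1$ there are $p_s\in\Z^d$ and $\theta_s\in\C$, independent of $\theta$, such that $\|p_s\|\le r_s$, $\xi_s\le1$, and
\[
|\det(w(n)-A_s)|\ge16\,\xi_s(n+\tfrac12p_s)-26\delta_s^4\qquad\text{for all }n\in\Z^d .
\]
\end{lem}

\begin{proof}
The entries of our matrices commute, so the sequence $a=\det B_s$ is well defined, and $|a^{\pm1}|_{h_s}\le b_s^2$. Since $\det\mathcal A=1$, (a) gives $a=a^\omega*\det(A_s+F_s)$. Also $|\det(A_s+F_s)-\det A_s|_0\le13\delta_s^4$. Hence
\[
\sum_n|a(n)|\,|1-\e(n\cdot\omega)\det A_s|\le13\delta_s^4|a|_0 .
\]
At least half of the mass of $|a|$ lies in $\{\|n\|\le r_s\}$, because \eqref{tail} and (b) give
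\[
|a_{>r_s}|_0\le e^{-mr_s}b_s^2\le\tfrac12b_s^{-2}\le\tfrac12|a^{-1}|_0^{-1}\le\tfrac12|a|_0 .
\]
So there is $p_s$ with $\|p_s\|\le r_s$ and $|\det A_s-q^2|\le26\delta_s^4$, where $q=\e(-\frac12p_s\cdot\omega)$.

Choose $\theta_s$ with $\tr A_s=2q\cos2\pi\theta_s$. Then $|\cos2\pi\theta_s|\le6$, so $|\operatorname{Im}\theta_s|\le\frac12$ and $\xi_s\le1$. With $k=n+\frac12p_s$, the determinant $\det(w(n)-A_s)$ differs by at most $26\delta_s^4$ from
\[
w(n)^2-2qw(n)\cos2\pi\theta_s+q^2=2qw(n)\big(\cos2\pi(\theta+k\cdot\omega)-\cos2\pi\theta_s\big).
\]
Now apply \eqref{cos}.
\end{proof}

\subsection{A pointwise inequality}
Fix $\theta\in\T$. For $s\ge0$ and $x\in\Z^d$ define
\begin{gather*}
Z_s=\Z^d+\tfrac12p_s,\qquad Z_s(x)=\{k\in Z_s:\|k-x\|\le r_s\},\qquad\xi_s^*(x)=\min_{k\in Z_s(x)}\xi_s(k),\\
S_s=\{k\in Z_s:\ \min_{\sigma=\pm1}\|\theta+k\cdot\omega+\sigma\theta_s\|<\delta_s\}.
\end{gather*}
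The set $Z_s(x)$ is never empty, and $Z_0(x)=\{x\}$. If $Z_s(x)\cap S_s=\emptyset$, then $\xi_s^*(x)\ge\delta_s^2$.

\begin{lem}\label{point}
For each $s\ge0$ there are sequences $g_s,f_s\ge0$ with
\begin{equation}\label{kernels}
|g_s|_0\le e^{7N_s^{c\tau}},\qquad|g_s|_m\le e^{mr_s/2},\qquad|f_s|_m\le\delta_s,
\end{equation}
and with the following property. Let $\Lambda\subset\Z^d$ be finite or infinite, and let $u$ be polynomially bounded and zero outside $\Lambda$. If $\Lambda_{r_s}(x)\subset\Lambda$ and $\xi_s^*(x)\ge\delta_s^2$, then
\begin{equation}\label{main}
|u(x)|\le\frac{(g_s*|T_\Lambda u|)(x)}{\xi_s^*(x)}+(f_s*|u|)(x).
\end{equation}
\end{lem}

\begin{proof}
For $s=0$, \eqref{cos} gives $8\xi_0(x)|u(x)|\le|T_\Lambda u(x)|+\varepsilon(\Delta*|u|)(x)$. So we may take $g_0=\one_0$ and $f_0=\varepsilon\delta_0^{-2}\Delta$, for which $|f_0|_m=2d\varepsilon^{7/15}\le\delta_0$.

Let $s\ge1$, and drop the index $s$. Put $\beta(n)=|B(n)|+|(B^{-1})(n)|$ and $\varphi(n)=|F(n)|$. Then
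\[
|\beta|_0\le4\kappa^{-3},\qquad|\beta|_{3m/2}\le4b,\qquad b^2|\varphi|_m\le2\delta^4 .
\]
We use the maximum norm on $\C^2$. Let $U=(u,w^{-1}u)^\top$ and $V=B^{-1}U$, so that $|V|\le\beta*|u|$. All convolutions converge absolutely. By \eqref{linear} and \eqref{intertwine},
\[
(w-A)V=FV+(B^{-1})^\omega(2Tu,0)^\top .
\]
If $\|n-x\|\le r/2$, then $n+\frac12p\in Z_s(x)$. For such $n$, Lemma \ref{zeros} gives $|\det(w(n)-A)|\ge\xi^*(x)$, and Cramer's rule gives
\[
|V(n)|\le C\xi^*(x)^{-1}\big(\beta*|Tu|+\varphi*\beta*|u|\big)(n).
\]
Insert this into $|u(x)|\le\sum_n\beta(x-n)|V(n)|$, and use $|V|\le\beta*|u|$ for the remaining $n$. We get
\[
|u(x)|\le C\xi^*(x)^{-1}\big(\beta*\beta*|Tu|+\beta*\varphi*\beta*|u|\big)(x)+(\beta_{>r/2}*\beta*|u|)(x).
\]
On $\Lambda$ we have $Tu=T_\Lambda u$. At a site $y\notin\Lambda$ we have $Tu(y)=\varepsilon\Delta u(y)$ and $\|x-y\|>r$. Hence \eqref{main} holds with
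\[
g=C\beta*\beta,\qquad f=C\delta^{-2}\big(\beta*\varphi*\beta+(\beta*\beta)_{>r}*\varepsilon\Delta\big)+\beta_{>r/2}*\beta .
\]
The bounds on $g$ follow from $|g|_0\lesssim\kappa^{-6}$ and $|g|_m\lesssim b^2\le e^{6dmN}$. By \eqref{tail} and $|\varepsilon\Delta|_m\le1$,
\[
|f|_m\lesssim\delta^{-2}\big(\delta^4+b^2e^{-mr/4}\big)\le\delta^{-2}\big(\delta^4+e^{-2dmN}\big)\le2\delta^2 .
\]
Thus $|f|_m\le\delta$.
\end{proof}

\subsection{Good sets and the proof of Theorem \ref{green}}\label{goodsets}
The centers $P_s$ and the singular centers $Q_s$ are
\[
P_0=\Z^d,\qquad Q_s=P_s\cap S_s,\qquad P_{s+1}=\{k\in Z_{s+1}:\dist(k,Q_s)\le2r_{s+1}\}.
\]
For $k\in P_s$, the blocks are the cubes
\[
\Omega_k^s=\Lambda_{3r_s}(k)\subset\wO_k^s=\Lambda_{L_s}(k).
\]
Here $L_s$ is any fixed number in $[N_s^c,N_s^{c^2}]$, so both sizes used in \cite{CSZ22} are allowed. In particular $\wO_k^0=\{k\}$.

\begin{defn}
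A finite set $\Lambda\subset\Z^d$ is \emph{$s$-good} if
\begin{itemize}
\item[(G1)] for all $t<s$, $k'\in Q_t$ and $k\in P_{t+1}$, the inclusions $\wO_{k'}^t\subset\Lambda$ and $\wO_{k'}^t\subset\Omega_k^{t+1}$ imply $\wO_k^{t+1}\subset\Lambda$;
\item[(G2)] no $k\in Q_s$ has $\wO_k^s\subset\Lambda$.
\end{itemize}
\end{defn}

\begin{proof}[Proof of Theorem \ref{green}]
In Steps 1--3, $\Lambda$ is $s$-good and $M$ is the supremum in \eqref{norm}. By Lemma \ref{zeros} and (G2), $1\le M\le\delta_s^{-2}$. Put $M'=\max(\delta_{s-1}^{-2},M)$.

\medskip\noindent\textbf{Step 1: Every site has a scale.}
Fix $x\in\Lambda$, and consider the property
\begin{equation}\tag{$*_t$}
k\in P_t\quad\text{and}\quad\wO_k^t\subset\Lambda\qquad\text{for every }k\in Z_t(x).
\end{equation}
It holds for $t=0$. Suppose it holds for some $t$, and that there is $k'\in Z_t(x)\cap S_t$. Then $k'\in Q_t$ and $\wO_{k'}^t\subset\Lambda$, so $t\ne s$ by (G2). Assume $t<s$. Every $k\in Z_{t+1}(x)$ is within $2r_{t+1}$ of $k'$, so it lies in $P_{t+1}$. Since $L_t\le r_{t+1}$, it also satisfies $\wO_{k'}^t\subset\Omega_k^{t+1}$. Thus (G1) gives $(*_{t+1})$.

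Consequently there is $t=t(x)\le s$ for which $(*_t)$ holds and $Z_t(x)\cap S_t=\emptyset$. For any $k\in Z_t(x)$ we have $\Lambda_{r_t}(x)\subset\wO_k^t\subset\Lambda$, so Lemma \ref{point} applies to $x$ at scale $t$. Moreover, $\xi_t^*(x)^{-1}\le\delta_{s-1}^{-2}$ if $t<s$, and $\xi_t^*(x)^{-1}\le M$ if $t=s$. So every $u$ supported in $\Lambda$ satisfies
\begin{equation}\label{everywhere}
|u(x)|\le M'(g_{t(x)}*|T_\Lambda u|)(x)+(f_{t(x)}*|u|)(x),\qquad x\in\Lambda .
\end{equation}

\noindent\textbf{Step 2: The norm.}
For $t\le s$, \eqref{kernels} gives $|g_t|_0\le\frac14\delta_{s-1}^{-1}$ and $|f_t|_m\le\frac12$. Taking the maximum in \eqref{everywhere}, we get $\|u\|_\infty\le\frac12\delta_{s-1}^{-1}M'\|T_\Lambda u\|_\infty$. Apply this to the eigenvectors of the Hermitian matrix $T_\Lambda$. It follows that $T_\Lambda$ is invertible and
\begin{equation}\label{sharpnorm}
\|T_\Lambda^{-1}\|\le\tfrac12\delta_{s-1}^{-1}\max(\delta_{s-1}^{-2},M)<\delta_{s-1}^{-3}M\le\delta_{s-1}^{-3}\delta_s^{-2}<\delta_s^{-3}.
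\end{equation}
This proves \eqref{norm}.

\medskip\noindent\textbf{Step 3: Off-diagonal decay.}
Let $u=T_\Lambda^{-1}\one_y$ and $X=\max_xe^{m\|x-y\|_1}|u(x)|$. Multiply \eqref{everywhere} by $e^{m\|x-y\|_1}$ and take the maximum. By \eqref{kernels}, $X\le\delta_s^{-2}e^{mr_s/2}+\frac12X$, so $X\le e^{mr_s}$. That is,
\begin{equation}\label{sharpdecay}
|T_\Lambda^{-1}(x,y)|\le e^{-m(\|x-y\|_1-r_s)}\qquad\text{for all }x,y\in\Lambda .
\end{equation}
Since $4r_s\le N_s^{c^3}$ and $\frac34m=\frac14|\log\varepsilon|$, this proves \eqref{decay}.

\medskip\noindent\textbf{Step 4: Enlargement.}
To each $t\ge0$ and $k'\in Q_t$ attach the cube $C_{k'}^t=\Lambda_{2N_{t+1}^{c^2}}(k')$, which we say has generation $t$. A \emph{chain} is a finite sequence of such cubes in which consecutive cubes intersect. We claim that a chain of cubes of generations less than $s$ has a union of diameter at most $10L$, where $L=N_s^{c^2}$.

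Join two points of the union by a chain in which no label $(t,k')$ is repeated. The cubes of generation $s-1$ cut this chain into runs of earlier cubes. By induction on $s$, each run has diameter at most $10N_{s-1}^{c^2}\le L/2$; for $s=1$ the runs are empty. Suppose the chain had three cubes of generation $s-1$. The centers of three successive ones would be within $9L$ of each other. Two of these centers, $k\neq k'$, would belong to $S_{s-1}$ with the same sign $\sigma$. Then $k-k'\in\Z^d$ and $\|(k-k')\cdot\omega\|<2\delta_{s-1}$, contrary to \eqref{sep}. So there are at most two such cubes and three runs. The two points are therefore within $8L+\frac32L$ of each other, which proves the claim.

Given a finite set $\Lambda$, let $\wL$ be the union of $\Lambda$ and of all chains of cubes of generations less than $s$ that meet $\Lambda$. By the claim, $\wL$ lies within $10N_s^{c^2}$ of $\Lambda$. It contains every cube of generation less than $s$ that it meets.

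We check (G1) for $\wL$. If $\wO_{k'}^t\subset\wL$, then $C_{k'}^t$ meets $\wL$, so $C_{k'}^t\subset\wL$. If also $\wO_{k'}^t\subset\Omega_k^{t+1}$, then $\|k-k'\|\le3r_{t+1}+1\le N_{t+1}^{c^2}$, and so $\wO_k^{t+1}\subset C_{k'}^t$. As for (G2), $\wO_k^s\subset\wL$ implies $\dist(k,\wL)\le\frac12$, and then \eqref{nonres} gives $k\notin Q_s$. Thus $\wL$ is $s$-good under \eqref{nonres}, and (ii) follows from \eqref{sharpnorm} and \eqref{decay}.
\end{proof}

\section{Arithmetic Anderson localization}
Schnol's theorem \cite{Ber68} says that for spectrally almost every $E$, the equation $H(\theta)u=Eu$ has a nonzero polynomially bounded solution. Since $\|H(\theta)\|\le\frac32$, it suffices to prove the decay bound for every such solution with $E\in[-2,2]$.

\begin{proof}[Proof of Theorem \ref{AL}]
Let $u$ be such a solution, and put
\[
u^*(x)=\sup_ye^{-m\|x-y\|_1}|u(y)|\in(0,\infty).
\]
Lemma \ref{point} with $\Lambda=\Z^d$ gives
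\begin{equation}\label{sub}
Z_s(x)\cap S_s=\emptyset\quad\Longrightarrow\quad|u(x)|\le\delta_su^*(x).
\end{equation}
Fix $x_0$ with $u(x_0)\ne0$. Since $\delta_s\to0$, for all large $s$ there is $k_s\in Z_s(x_0)\cap S_s$, and $\|k_s\|\le2r_s$.

Let $s$ be large and $4r_s<\|x\|\le4r_{s+1}$. Suppose there is $k\in Z_s(x)\cap S_s$. Then
\[
k\pm k_s\in\Z^d,\qquad r_s<\|k\pm k_s\|\le N_{s+1}^{c^3}.
\]
If $k$ and $k_s$ belong to $S_s$ with the same sign $\sigma$, then $\|(k-k_s)\cdot\omega\|<2\delta_s$, contrary to \eqref{sep}. If the signs are opposite, then by \eqref{sep} the vector $n=k+k_s$ satisfies
\[
\|2\theta+n\cdot\omega\|<2\delta_s<e^{-\|n\|^{\tau_1}}.
\]
As $\|n\|>r_s$, the hypothesis on $\theta$ excludes this for large $s$. Hence $Z_s(x)\cap S_s=\emptyset$.

These annuli cover all but finitely many sites. By \eqref{sub}, there is a finite set $X$ such that $|u(y)|\le\frac12u^*(y)$ for $y\notin X$. For such $y$ and any $x$,
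\[
e^{-m\|x-y\|_1}|u(y)|\le\tfrac12e^{-m\|x-y\|_1}u^*(y)\le\tfrac12u^*(x).
\]
The supremum defining $u^*(x)$ is therefore attained on $X$, and
\[
|u(x)|\le\max_{y\in X}e^{-m\|x-y\|_1}|u(y)|\le C_ue^{-m\|x\|_1}.\qedhere
\]
\end{proof}

\section{$(\frac12-)$-H\"older continuity of the IDS}
\begin{proof}[Proof of Theorem \ref{IDS}]
Since $\|H(\theta)\|\le\frac32$, we may assume $E\in[-2,2]$. Let $s\ge0$ be the least index with $\delta_s\le\eta$. If $s\ge1$, then $\eta<\delta_{s-1}$, so $N_s^{c^5\tau}\lesssim|\log\eta|$. If $s=0$, then $N_s=0$. In both cases \eqref{kernels} shows that, for $\eta<\eta_0(d,\tau,\gamma,\mu)$,
\begin{equation}\label{small}
|g_s|_0\le\eta^{-\mu/4},\qquad(2r_s+1)^d\le\eta^{-\mu/4}.
\end{equation}
Let $X$ be the set of $x\in\Lambda_N$ for which $\Lambda_{r_s}(x)\not\subset\Lambda_N$ or $\xi_s^*(x)<\eta^{1-\mu}$. Since $\eta^{1-\mu}\ge\delta_s^2$, Lemma \ref{point} applies at every site of $\Lambda_N\setminus X$.

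Let $\mathcal E$ be the spectral subspace of $T_{\Lambda_N}$ for $[-\eta,\eta]$. Suppose that $u\in\mathcal E$ vanishes on $X$. By \eqref{main} and Young's inequality,
\[
\|u\|_2\le\eta^{\mu-1}|g_s|_0\|T_{\Lambda_N}u\|_2+\delta_s\|u\|_2\le(\eta^{3\mu/4}+\eta)\|u\|_2,
\]
so $u=0$. Hence $\dim\mathcal E\le\#X$.

It remains to count $X$. If $\xi_s^*(x)<\eta^{1-\mu}$, there are $j\in Z_s(0)$ and $\sigma=\pm1$ with
\[
\|\theta+(x+j)\cdot\omega+\sigma\operatorname{Re}\theta_s\|<\eta^{(1-\mu)/2}.
\]
So $x\cdot\omega$ lies in one of at most $2(2r_s+1)^d$ arcs of length $2\eta^{(1-\mu)/2}$. The discrepancy of $\{n\omega_1\}_{|n|\le N}$ tends to zero, and by the Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN74} and \eqref{freq} the rate depends only on $\tau$ and $\gamma$. Fix $x_2,\dots,x_d$ and vary $x_1$. For $N\ge N_*$, each arc then accounts for at most $3\eta^{(1-\mu)/2}\#\Lambda_N$ sites, wherever the arc lies. After increasing $N_*$, at most $\eta\#\Lambda_N$ sites have $\Lambda_{r_s}(x)\not\subset\Lambda_N$. By \eqref{small},
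\[
\dim\mathcal E\le\#X\le7\eta^{\frac12-\frac{3\mu}4}\#\Lambda_N\le\eta^{\frac12-\mu}\#\Lambda_N .
\]
Letting $N\to\infty$ gives the statement about the IDS.
\end{proof}

\appendix
\section{Elimination of the non-resonant terms}
The following is an elementary variant of the lemma of Hou--You \cite{HY12}.

\begin{lem}\label{elim}
Let $D=\diag(\lambda_1,\lambda_2)$, $\kappa>0$ and $|F|_h\le\kappa/16$. There are $Y,G\in\mathcal W_h$ with $|Y|_h\le\frac18$ and $|G|_h\le\frac\kappa8$ such that
\[
(D+F)(I+Y)=(I+Y)^\omega(D+G),
\]
and $G_{ij}(n)=0$ whenever $|\lambda_i-\e(n\cdot\omega)\lambda_j|\ge\kappa$.
\end{lem}

\begin{proof}
The required identity is
\[
G+Y^\omega D-DY=F+FY-Y^\omega G .
\]
For $X\in\mathcal W_h$, let $G_X$ consist of the coefficients $X_{ij}(n)$ with $|\lambda_i-\e(n\cdot\omega)\lambda_j|<\kappa$. Let $Y_X$ consist of the other coefficients, each divided by $\e(n\cdot\omega)\lambda_j-\lambda_i$. Both depend linearly on $X$, and
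\[
G_X+Y_X^\omega D-DY_X=X,\qquad|G_X|_h\le|X|_h,\qquad|Y_X|_h\le\kappa^{-1}|X|_h .
\]
So it suffices to find a fixed point of $\Phi(X)=F+FY_X-Y_X^\omega G_X$ in the ball $|X|_h\le\kappa/8$. On this ball,
\[
|\Phi(X)|_h\le\frac\kappa{16}+\frac\kappa{128}+\frac\kappa{64}\le\frac\kappa8,
\]
and $\Phi$ has Lipschitz constant at most $\frac1{16}+\frac18+\frac18<1$. The contraction principle applies.
\end{proof}

\begin{thebibliography}{CCYZ19}
\bibitem[AJ10]{AJ10} A. Avila and S. Jitomirskaya, Almost localization and almost reducibility, \emph{J. Eur. Math. Soc.} 12 (2010), 93--131.
\bibitem[Amo09]{Amo09} S. Hadj Amor, H\"older continuity of the rotation number for quasi-periodic co-cycles in $SL(2,\R)$, \emph{Comm. Math. Phys.} 287 (2009), 565--588.
\bibitem[AYZ17]{AYZ17} A. Avila, J. You and Q. Zhou, Sharp phase transitions for the almost Mathieu operator, \emph{Duke Math. J.} 166 (2017), 2697--2718.
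\bibitem[Ber68]{Ber68} Yu. M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, Amer. Math. Soc., 1968.
\bibitem[Bou00]{Bou00} J. Bourgain, H\"older regularity of integrated density of states for the almost Mathieu operator in a perturbative regime, \emph{Lett. Math. Phys.} 51 (2000), 83--118.
\bibitem[CCYZ19]{CCYZ19} A. Cai, C. Chavaudret, J. You and Q. Zhou, Sharp H\"older continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles, \emph{Math. Z.} 291 (2019), 931--958.
\bibitem[Cha13]{Cha13} C. Chavaudret, Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles, \emph{Bull. Soc. Math. France} 141 (2013), 47--106.
\bibitem[CM12]{CM12} C. Chavaudret and S. Marmi, Reducibility of cocycles under a Brjuno--R\"ussmann arithmetical condition, arXiv:1107.4704.
\bibitem[CSZ22]{CSZ22} H. Cao, Y. Shi and Z. Zhang, Quantitative Green's function estimates for lattice quasi-periodic Schr\"odinger operators, arXiv:2209.03808.
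\bibitem[CSZ26]{CSZ26} H. Cao, Y. Shi and Z. Zhang, Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators, arXiv:2603.07180.
\bibitem[Eli92]{Eli92} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \emph{Comm. Math. Phys.} 146 (1992), 447--482.
\bibitem[FS83]{FS83} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983), 151--184.
\bibitem[FSW90]{FSW90} J. Fr\"ohlich, T. Spencer and P. Wittwer, Localization for a class of one-dimensional quasi-periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 132 (1990), 5--25.
\bibitem[GY20]{GY20} L. Ge and J. You, Arithmetic version of Anderson localization via reducibility, \emph{Geom. Funct. Anal.} 30 (2020), 1370--1401.
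\bibitem[GYZ22]{GYZ22} L. Ge, J. You and X. Zhao, H\"older regularity of the integrated density of states for quasi-periodic long-range operators on $\ell^2(\Z^d)$, arXiv:2009.08004.
\bibitem[HY12]{HY12} X. Hou and J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, \emph{Invent. Math.} 190 (2012), 209--260.
\bibitem[Jit99]{Jit99} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, \emph{Ann. of Math.} 150 (1999), 1159--1175.
\bibitem[JK16]{JK16} S. Jitomirskaya and I. Kachkovskiy, $L^2$-reducibility and localization for quasiperiodic operators, \emph{Math. Res. Lett.} 23 (2016), 431--444.
\bibitem[KN74]{KN74} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.
\bibitem[MP84]{MP84} J. Moser and J. P\"oschel, An extension of a result by Dinaburg and Sinai on quasi-periodic potentials, \emph{Comment. Math. Helv.} 59 (1984), 39--85.
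\bibitem[Sin87]{Sin87} Ya. G. Sinai, Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential, \emph{J. Statist. Phys.} 46 (1987), 861--909.
\bibitem[SW24]{SW24} Y. Shi and L. Wen, Green's function estimates for quasi-periodic operators on $\Z^d$ with power-law long-range hopping, arXiv:2408.01913.
\bibitem[WW25]{WW25} L. Wen and Y. Wu, Green's function estimates for long-range quasi-periodic operators on $\Z^d$ and applications, arXiv:2507.21457.
\bibitem[WYZ26]{WYZ26} Z. Wang, J. You and Q. Zhou, Anderson localization of long-range quasi-periodic operators via dynamical rigidity, arXiv:2603.10649.
\end{thebibliography}
\end{document}
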